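\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Gabor expansions along a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d\ge 2$, we construct a complete and minimal system in $L^2(\R^d)$ consisting of translates of a Gaussian whose centers approach a half-line. The system splits into almost orthogonal finite blocks, so that every function has a unique convergent expansion. A ball of radius $r$ about the origin contains at most $(1/2+o(1))r^2$ centers, and no complete system of time-frequency shifts of the Gaussian admits a smaller constant. The reason behind the construction is that every closed subspace of $L^2(\R^d)$ is a limit of finite Gabor spans taken from any given unbounded open set in phase space. It also follows that the uniqueness theorem for Gabor series fails when $d\ge2$. For $d=1$, we answer a question of Ascensi, Lyubarskii, and Seip by giving a summation method for their expansion.
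\end{abstract}

\maketitle

\section{Introduction}

Let $g(t)=2^{d/4}e^{-\pi|t|^2}$ be the normalized Gaussian on $\R^d$. For a point $\lambda=(x,y)$ and a set $\Lambda$ in the phase space $\R^d\times\R^d$, put
\[
\rho_\lambda g(t)=e^{2\pi i y\cdot t}g(t-x),\qquad
\cG_\Lambda=\{\rho_\lambda g:\ \lambda\in\Lambda\},
\]
and let $n_\Lambda(r)$ be the number of points of $\Lambda$ with $|\lambda|\le r$. If the Gabor system $\cG_\Lambda$ is a frame for $L^2(\R^d)$, then $\Lambda$ is spread over all of phase space and $n_\Lambda(r)\ge cr^{2d}$ for large $r$ \cite{RS,CDH}. We ask how much of this survives when $\cG_\Lambda$ is required instead to be complete and minimal, or to give unique convergent expansions.

The question has been studied for $d=1$. Ascensi, Lyubarskii, and Seip \cite{ALS} found that $\cG_\Lambda$ is complete and minimal for the cross
\begin{equation}\label{cross}
\Lambda_{+}=\{(\pm1,0)\}\cup\{(\pm\sqrt{2n},0),\ (0,\pm\sqrt{2n}):\ n\ge1\},
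\end{equation}
which has $n_{\Lambda_+}(r)\sim 2r^2$. They proved that the constant $2$ is least possible among regularly distributed sets. They also observed that no complete and minimal system of Gaussians lies on a line, although there are many complete ones \cite{Za,As}. Belov, Borichev, and Kuznetsov \cite{BBK} dropped the regularity assumption. They constructed a complete and minimal system with $\limsup n_\Lambda(r)/r^2=1$, showed that this upper limit is always at least $1/3$, and posed the problem of finding its exact lower bound.

We solve this problem in all dimensions $d\ge2$, and the extremal system turns out to give convergent expansions. Let $0<\kappa<1$. We call $\cG_\Lambda$ a \emph{$\kappa$-orthogonal basis with brackets} if it is complete and $\Lambda$ is a union of finite sets $\Lambda_1,\Lambda_2,\dots$, lying in successive disjoint spherical shells, such that
\begin{equation}\label{almost}
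(1-\kappa)\sum_k\|v_k\|^2\le\Big\|\sum_k v_k\Big\|^2\le(1+\kappa)\sum_k\|v_k\|^2
\end{equation}
for all finite sums with $v_k$ in the span of $\cG_{\Lambda_k}$. Such a system is minimal. Moreover, every $f$ in $L^2(\R^d)$ has a unique expansion
\[
f=\sum_{k=1}^\infty\Big(\sum_{\lambda\in\Lambda_k}c_\lambda\,\rho_\lambda g\Big),
\]
and the outer series converges unconditionally in norm.

\begin{thm}\label{main}
Let $d\ge2$ and $0<\kappa<1$. There is a set $\Lambda\subset\R^d\times\{0\}$ with the following properties:
\begin{enumerate}
\item[(i)] $\cG_\Lambda$ is a $\kappa$-orthogonal basis with brackets, and hence a complete and minimal system, in $L^2(\R^d)$;
\item[(ii)] the distance from $\lambda\in\Lambda$ to the half-line $\{(t,0,\dots,0):t>0\}$ tends to $0$ as $|\lambda|\to\infty$;
\item[(iii)] $\limsup_{r\to\infty}n_\Lambda(r)/r^2=1/2$.
\end{enumerate}
\end{thm}

Thus no modulations are needed, and the number of points is at most that on a single arm of the cross \eqref{cross}, up to a factor $1+o(1)$, however large the dimension. Such a system cannot be a tensor product of one-dimensional ones, because each factor would have to be a complete and minimal system of translates. The brackets cannot be removed: the points of a Gabor Schauder basis are uniformly separated, which (ii) and (iii) rule out. For comparison, Freeman, Liehr, and Taylor \cite{FLT} recently obtained a Schauder basis of translates in $L^2(\R)$. Its generator is built together with the translation set and cannot be integrable, whereas our window is fixed in advance.

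The constant in (iii) is optimal.

\begin{thm}\label{lower}
Let $d\ge1$. If $\cG_\Lambda$ is complete in $L^2(\R^d)$, then $\limsup_{r\to\infty}n_\Lambda(r)/r^2\ge1/2$.
\end{thm}

This is the easy half of the density problem. For $d=1$ it is contained in Khabibullin's estimate for the type of an entire function vanishing on a given sequence \cite{Kh}. We do not determine the least upper density of complete \emph{and minimal} systems for $d=1$; that case of the problem from \cite{BBK} is left open.

The half-line in Theorem~\ref{main} serves only to keep the number of points small. If we do not count them, the points may be put anywhere, and their finite spans can imitate any subspace.

\begin{thm}\label{anywhere}
Let $d\ge2$ and let $U$ be an unbounded open subset of $\R^d\times\R^d$.
\begin{enumerate}
\item[(a)] For every closed subspace $E$ of $L^2(\R^d)$ there are finite sets $F_n\subset U\cap\{|\lambda|>n\}$ such that the orthogonal projections onto the spans of $\cG_{F_n}$ converge strongly to the orthogonal projection onto $E$.
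\item[(b)] For every $\kappa\in(0,1)$ there is a set $\Lambda\subset U$ such that $\cG_\Lambda$ is a $\kappa$-orthogonal basis with brackets.
\end{enumerate}
The same holds for an unbounded relatively open subset $U$ of $\R^d\times\{0\}$, provided that in {\rm(a)} the space $E$ is invariant under complex conjugation.
\end{thm}

This flexibility also has a negative consequence. For $d=1$, Belov \cite{Be} proved that the system biorthogonal to a complete and minimal $\cG_\Lambda$ is always complete, so that a function is determined by its Gabor coefficients. Baranov, Belov, and Borichev \cite{BBB} showed further that spectral synthesis for $\cG_\Lambda$ holds up to a defect of dimension one. Both theorems fail in several variables.

\begin{thm}\label{defect}
Let $d\ge2$. There is a set $\Lambda\subset\R^d\times\{0\}$ satisfying {\rm(ii)} and {\rm(iii)} of Theorem~\ref{main} such that $\cG_\Lambda$ is complete and minimal, while the closed span of the biorthogonal system has infinite codimension.
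\end{thm}

Finally, we return to $d=1$. It was asked in \cite{ALS} for a summation method that recovers every function in $L^2(\R)$ from its expansion along the cross. Such a method exists for sets resembling a lattice \cite{LS}, but not for all complete and minimal systems \cite{BBB}.

\begin{thm}\label{sum}
Let $d=1$, and let $\{h_\lambda\}$ be the system biorthogonal to $\cG_{\Lambda_+}$. For every $f$ in $L^2(\R)$,
\[
f=\lim_{\eta\to0+}\ \sum_{\lambda\in\Lambda_+}e^{-4\eta|\lambda|^{2+\eta}}\langle f,h_\lambda\rangle\,\rho_\lambda g
\]
in $L^2(\R)$, and the series converges absolutely for each $\eta>0$.
\end{thm}

The proof of Theorem~\ref{main} uses two things that are unavailable in one variable. First, a function vanishes on an irreducible hypersurface as soon as it vanishes on a small piece of it, and this lets us move zeros to a place of our choice. Second, by moving points slightly off a hyperplane we can impose an arbitrary linear condition on a normal derivative. The latter idea is adapted from the differential Horace method of Alexander and Hirschowitz in polynomial interpolation \cite{AH}. We also use equally spaced points on large circles; lacunary circles appear in a related role in \cite{BBK}. The proof of Theorem~\ref{sum} follows the approach by analytic multipliers and Cauchy integrals familiar from \cite{LS,BL}.

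Section~2 restates the problems in terms of entire functions, and each of the remaining sections proves one theorem.

\section{Transition to the Fock space}

The Fock space $\cF$ consists of the entire functions on $\C^d$ with
\[
\|f\|^2=\int_{\C^d}|f(z)|^2e^{-\pi|z|^2}\,dm(z)<\infty .
\]
The monomials form an orthogonal basis, with $\|z^\alpha\|^2=\alpha!/\pi^{|\alpha|}$. The reproducing kernel is $k_w(z)=e^{\pi z\cdot\overline w}$, and $|f(w)|\le\|f\|e^{\pi|w|^2/2}$. The Bargmann transform
\[
\mathcal Bf(z)=2^{d/4}\int_{\R^d}f(t)e^{-\pi t\cdot t+2\pi t\cdot z-\frac\pi2 z\cdot z}\,dt
\]
is a unitary map from $L^2(\R^d)$ onto $\cF$, and it takes $\rho_{(x,y)}g$ to a unimodular multiple of $k_{x-iy}/\|k_{x-iy}\|$; see \cite[Chapter 1]{Fo}. We therefore identify $(x,y)$ with $x-iy\in\C^d$ and work with the kernels. Translates of $g$ correspond to points of $\R^d$.

We call $f\in\cF$ \emph{real} if its Taylor coefficients are real, that is, if it is the transform of a real-valued function. A closed subspace is \emph{real} if it is the closed span of real functions. The orthogonal projection onto a real subspace takes real functions to real functions.

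For $Z\subset\C^d$, let $V(Z)$ be the closed span of $\{k_w:w\in Z\}$, and let
\[
I(Z)=V(Z)^\perp=\{f\in\cF:\ f=0\text{ on }Z\}.
\]
We write $P_E$ for the orthogonal projection onto $E$, and $E_n\to E$ will mean that $P_{E_n}\to P_E$ strongly. This convergence is metrizable. If finitely many vectors converge to linearly independent limits, then their spans converge.

\begin{lemma}\label{add}
Suppose that $I(Z_n)\to E$. Let $B$ be a finite set such that the evaluations at the points of $B$ are linearly independent on $E$. Then $I(Z_n\cup B)\to E\cap I(B)$.
\end{lemma}

\begin{proof}
The space $I(Z_n\cup B)$ is the orthogonal complement in $I(Z_n)$ of the vectors $P_{I(Z_n)}k_b$, $b\in B$. These converge to the linearly independent vectors $P_Ek_b$, whose orthogonal complement in $E$ is $E\cap I(B)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

Let $d\ge2$, and write $z=(z_1,z')=(z_1,z_2,z'')$; the variable $z''$ is absent when $d=2$. For $\eps>0$, put
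\[
U_\eps=\{x\in\R^d:\ x_1>1/\eps,\ |x'|<\eps\}.
\]
A finite set $F$ is \emph{$\eps$-admissible} if $F\subset U_\eps$ and $n_F(r)\le(1/2+\eps)r^2$ for all $r>0$. Let $\cC_\eps$ be the closure of the family of spaces $I(F)$ with $F$ $\eps$-admissible. We call a subspace \emph{attainable} if it belongs to $\cC_\eps$ for every $\eps>0$. A limit of attainable subspaces is attainable.

Our goal is to show that all real subspaces are attainable. We begin with the spaces $W_M$, $M=(M_1,\dots,M_d)$, consisting of the polynomials of degree at most $M_j$ in $z_j$ for each $j$. Fix $M$. For a positive integer $N$, define $R_j>0$ by
\[
R_j^{2N}=\pi^{-N}N!\,N^{M_j+1/2},
\]
and set
\[
Q_N(z)=\prod_{j=1}^d\Big(1-\frac{z_j^N}{R_j^N}\Big),\qquad
G_{N,\delta}(z)=Q_N(z)-\delta z_1^{dN}z_2 .
\]
Let $X_{N,\delta}$ be the zero set of $G_{N,\delta}$ in $\C^d$.

\begin{lemma}\label{circles}
There are numbers $\delta_N>0$ such that $I(X_{N,\delta})\to W_M$ when $N\to\infty$ and $\delta=\delta(N)$ satisfies $|\delta|\le\delta_N$.
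\end{lemma}

\begin{proof}
Consider first $\delta=0$. In one variable, we have
\[
\Big\|\frac{z_j^{N+n}}{R_j^N}\Big\|^2=\frac{(N+n)!}{\pi^nN!\,N^{M_j+1/2}}\to0\qquad\text{if } n\le M_j.
\]
Taking tensor products, we get
\begin{equation}\label{inside}
\|Q_Nz^\alpha-z^\alpha\|\to0\qquad\text{if } z^\alpha\in W_M .
\end{equation}

Next, let $\varphi(\zeta)=\sum a_k\zeta^k$ be a function in the one-variable Fock space which vanishes whenever $\zeta^N=R_j^N$. Averaging $\zeta^{-n}\varphi(\zeta)$ over these $N$ points gives $\sum_{l\ge0}a_{n+lN}R_j^{lN}=0$ for $0\le n<N$. By the Cauchy--Schwarz inequality,
\[
|a_n|^2\le\pi^n\|\varphi\|^2\sum_{l\ge1}\frac{N^{l(M_j+1/2)}\,N!^{\,l}}{(n+lN)!}.
\]
The first term of the sum is at most $N^{M_j+1/2-n}$. For $l\ge2$ we have
\[
\frac{(lN)!}{N!^{\,l}}=\prod_{i=2}^l\binom{iN}{N}\ge2^{lN/2},
\]
so the $l$-th term is at most $(N^{M_j+1/2}2^{-N/2})^l$. Hence, for fixed $n>M_j$, we have $|a_n|\le o(1)\|\varphi\|$ as $N\to\infty$, uniformly in $\varphi$.

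Now let $f\in I(X_{N,0})$, and expand $f$ in monomials of the variables other than $z_j$. Each coefficient is a function of $z_j$ of the kind just considered, with norm at most $\|f\|$ divided by the norm of the monomial. It follows that
\begin{equation}\label{outside}
\dist\big(z^\alpha,V(X_{N,0})\big)=\|P_{I(X_{N,0})}z^\alpha\|\to0\qquad\text{if } z^\alpha\notin W_M .
\end{equation}

Finally, fix $N$ and let $\delta\to0$. Then $G_{N,\delta}z^\alpha\to Q_Nz^\alpha$ in $\cF$. Since $Q_N(0)=1$, Hurwitz's theorem, applied on complex lines through $0$, shows that every point of $X_{N,0}$ is a limit of points of $X_{N,\delta}$. As $w\mapsto k_w$ is norm continuous, we obtain
\[
\limsup_{\delta\to0}\,\dist\big(z^\alpha,V(X_{N,\delta})\big)\le\dist\big(z^\alpha,V(X_{N,0})\big).
\]
We may thus choose $\delta_N$ so that, for $|\delta|\le\delta_N$ and $|\alpha|\le N$, replacing $Q_N$ and $X_{N,0}$ by $G_{N,\delta}$ and $X_{N,\delta}$ increases the quantities in \eqref{inside} and \eqref{outside} by at most $1/N$. Because $G_{N,\delta}z^\alpha\in I(X_{N,\delta})$, the projections onto $I(X_{N,\delta})$ then converge to $P_{W_M}$ on every monomial.
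\end{proof}

The purpose of the term $\delta z_1^{dN}z_2$ is to join the hyperplanes making up $X_{N,0}$ into a single hypersurface, which moreover runs off to infinity along the $x_1$-axis.

\begin{lemma}\label{irred}
Let $\delta\ne0$. An entire function that vanishes on a nonempty relatively open subset of $X_{N,\delta}$ vanishes on all of $X_{N,\delta}$.
\end{lemma}

\begin{proof}
Put $Q^*(z')=\prod_{j\ge2}(1-z_j^N/R_j^N)$. Then
\[
G_{N,\delta}=-\delta z_2\cdot z_1^{dN}-R_1^{-N}Q^*\cdot z_1^N+Q^* .
\]
View this as a polynomial in $z_1$ over $\C[z']$. Its coefficients have no common factor, since $Q^*(0)=1$. The prime $z_2-R_2$ divides $Q^*$ exactly once and does not divide the leading coefficient. By Eisenstein's criterion, $G_{N,\delta}$ is irreducible. The regular points of an irreducible complex algebraic variety form a connected complex manifold that is dense in the variety \cite[Chapters 2 and 4]{Mu}, so the identity theorem applies.
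\end{proof}

\begin{lemma}\label{branch}
If $\delta$ is real and nonzero, then $I(X_{N,\delta})$ is attainable. Consequently, $W_M$ is attainable.
\end{lemma}

\begin{proof}
Write $X=X_{N,\delta}$ and fix $\eps>0$. In terms of $u=1/z_1$, the equation of $X$ is
\[
u^{(d-1)N}(u^N-R_1^{-N})Q^*(z')-\delta z_2=0 .
\]
By the implicit function theorem, its solutions near $(u,z')=(0,0)$ form a graph $z_2=\psi(u,z'')$. Here $\psi$ is holomorphic, $\psi(0,0)=0$, and $\psi$ is real for real arguments. Choose $\eta\in(0,\eps)$ so small that $\psi(u,b)$ is defined and $|(\psi(u,b),b)|<\eps$ for $|u|,|b|<\eta$. The points
\[
\gamma_b(t)=\big(t,\psi(1/t,b),b\big),\qquad |t|>1/\eta,\quad |b|<\eta,
\]
fill an open piece of $X$. Those with $b$ real and $t>1/\eta$ form a subset $\Sigma$ of $U_\eps$. An entire function vanishing on $\Sigma$ vanishes on the whole piece, since it depends holomorphically on $(t,b)$. By Lemma~\ref{irred}, $V(\Sigma)=V(X)$.

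Put $c=(1/2+\eps)^{-1}<2$ and $t_n=\sqrt{cn}$. Fix a real $b$ and an integer $n_0$ with $t_{n_0}>1/\eta$, and suppose that $f\in\cF$ vanishes at $\gamma_b(t_n)$ for all $n\ge n_0$. The function
\[
h(w)=f\big(\gamma_b(\sqrt{c(w+n_0)}\,)\big)
\]
is holomorphic for $\operatorname{Re}w\ge0$, vanishes at the nonnegative integers, and satisfies $|h(w)|\le Ce^{\pi c|w|/2}$. Carlson's theorem \cite[Theorem 9.2.1]{Bo} says that a function holomorphic and of exponential type less than $\pi$ in this half-plane, and vanishing at these integers, is identically zero. So $f(\gamma_b(t))=0$ for all $t$. In other words, however large $n_0$ is, each kernel $k_{\gamma_b(t)}$ lies in the closed span of the kernels at the points $\gamma_b(t_n)$, $n\ge n_0$.

Now take finitely many points of $\Sigma$. Treating them one at a time and increasing $n_0$ as we go, we can approximate their kernels as closely as we wish by elements of $V(F)$, where $F\subset\Sigma$ is a finite set whose points have \emph{distinct} first coordinates of the form $t_n$, $n\ge1$. Then $n_F(r)\le r^2/c$, so $F$ is $\eps$-admissible. Since $V(F)\subset V(X)=V(\Sigma)$, we conclude that $V(X)$ is a limit of such spaces $V(F)$. Hence $I(X)\in\cC_\eps$. The last assertion follows from Lemma~\ref{circles}.
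\end{proof}

We next pass from the spaces $W_M$ to arbitrary subspaces, at the cost of a bounded number of very distant points.

\begin{lemma}\label{all}
Every real closed subspace of $\cF$ is attainable.
\end{lemma}

\begin{proof}
Every real closed subspace is a limit of spans of finitely many real polynomials. So let $p_1,\dots,p_n$ be linearly independent real polynomials of degree at most $m$ in each variable. By a further passage to the limit, it suffices to treat the span $E$ of
\[
q_j=p_j+\eta\big(z_2^{m+j}+z_1^mz_2^{m+n+j}\big),\qquad 1\le j\le n,
\]
where $\eta$ is real and nonzero. All the spaces below are real, and we carry out the linear algebra over $\R$.

Let $Y$ be the space of polynomials in $z'$ of degree at most $m+2n$ in each variable, and put $J=\dim Y$. Let $W^0$ be the space of polynomials in $z_1$ of degree at most $m$ with coefficients in $Y$. Then $E\subset W^0$; put $L=\dim W^0-n$. For a number $\tau$, write $E(\tau)=\{q(\tau,\cdot):q\in E\}\subset Y$.

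We claim that if $q\in W^0$ and $q(\tau,\cdot)\in E(\tau)$ for infinitely many $\tau$, then $q\in E$. Indeed, regard $q$ as a polynomial in $z'$, and denote its coefficient at the monomial $z_2^{m+j}$ by $\eta a_j(z_1)$. If $q(\tau,\cdot)\in E(\tau)$, then necessarily $q(\tau,\cdot)=\sum_ja_j(\tau)q_j(\tau,\cdot)$. Hence $q=\sum_ja_j(z_1)q_j$ identically. The coefficient of $q$ at $z_2^{m+n+j}$ is then $\eta a_j(z_1)z_1^m$. Its degree is at most $m$, so $a_j$ is constant, as claimed.

Fix $\eps>0$ and $T>0$ with $\eps T^2/2\ge L(J+1)$. There are infinitely many $\tau$ with $|\tau|>T$ for which the hyperplane $z_1=\tau$ meets $U_\eps$. By the claim, given $q\in W^0\setminus E$, we can find infinitely many such $\tau$ for which some linear functional on $Y$ annihilates $E(\tau)$ but not $q(\tau,\cdot)$. Lowering the dimension by one at a time, we thus find distinct such numbers $\tau_1,\dots,\tau_L$ and functionals $c_1,\dots,c_L$ on $Y$ with
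\begin{equation}\label{conditions}
E=\{q\in W^0:\ c_i(q(\tau_i,\cdot))=0,\ 1\le i\le L\}.
\end{equation}

For each $i$, the slice $\{a:(\tau_i,a)\in U_\eps\}$ is open and nonempty, so no nonzero polynomial vanishes on it. We can therefore choose points $a_{i1},\dots,a_{iJ}$ in this slice and a basis $\ell_{i1},\dots,\ell_{iJ}$ of $Y$ such that
\begin{equation}\label{lagrange}
y=\sum_{j=1}^Jy(a_{ij})\,\ell_{ij},\qquad y\in Y.
\end{equation}
We can also choose a point $a_{i0}$ in the slice at which none of the $\ell_{ij}$ vanishes. Put $\sigma_{ij}=c_i(\ell_{ij})/\ell_{ij}(a_{i0})$. For small $t\neq0$, let $B_t\subset U_\eps$ consist of the $L(J+1)$ points
\[
(\tau_i,a_{i0}),\qquad(\tau_i+t\sigma_{ij},a_{ij}),\qquad 1\le i\le L,\quad 1\le j\le J.
\]

Let $W$ be the space of polynomials in $z_1$ of degree at most $m+L$ with coefficients in $Y$. It is one of the spaces $W_M$, and $\dim W=n+L(J+1)$. The evaluations at the points of $B_t$ span the same space of functionals on $W$ as
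\[
f\mapsto f(\tau_i+t\sigma_{ij},a_{ij}),\qquad
f\mapsto\frac1t\Big(\sum_{j=1}^J\ell_{ij}(a_{i0})f(\tau_i+t\sigma_{ij},a_{ij})-f(\tau_i,a_{i0})\Big).
\]
By \eqref{lagrange}, the expression in parentheses vanishes at $t=0$. So, as $t\to0$, these functionals converge to
\begin{equation}\label{limits}
f\mapsto f(\tau_i,a_{ij}),\qquad
f\mapsto\sum_{j=1}^Jc_i(\ell_{ij})\,\partial_1f(\tau_i,a_{ij})=c_i\big(\partial_1f(\tau_i,\cdot)\big).
\end{equation}
The functionals of the first kind in \eqref{limits} all vanish on $f\in W$ if and only if $f=\Pi q$, where $q\in W^0$ and
\[
\Pi(z_1)=\prod_{i=1}^L(1-z_1/\tau_i).
\]
For such $f$, those of the second kind take the values $\Pi'(\tau_i)\,c_i(q(\tau_i,\cdot))$, and $\Pi'(\tau_i)\ne0$. By \eqref{conditions}, the common kernel of the $L(J+1)$ functionals \eqref{limits} is therefore $\Pi E$. This space has codimension $L(J+1)$ in $W$, so the functionals \eqref{limits} are linearly independent. It follows that the evaluations at the points of $B_t$ are linearly independent on $W$ for small $t\ne0$, and that
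\[
W\cap I(B_t)\to\Pi E\qquad\text{as } t\to0 .
\]

By Lemma~\ref{branch}, there are $(\eps/2)$-admissible sets $F_\nu$ with $I(F_\nu)\to W$. For small $t$, the points of $B_t$ have modulus greater than $T$, so by the choice of $T$ the sets $F_\nu\cup B_t$ are $\eps$-admissible. Lemma~\ref{add} gives $W\cap I(B_t)\in\cC_\eps$, and hence $\Pi E\in\cC_\eps$. Now let $T\to\infty$. The degree $L$ of $\Pi$ does not depend on $T$, so $\Pi\to1$ coefficientwise and $\Pi E\to E$. Thus $E\in\cC_\eps$.
\end{proof}

We can now construct $\Lambda$. Let $u_1,u_2,\dots$ be a dense sequence in $\cF$, and let $\Lambda_1$ consist of one point of $U_1$. Suppose that $\Lambda_1,\dots,\Lambda_{k-1}$ have been chosen, and call their union $A_{k-1}$. Choose $\eps_k\in(0,1/k)$, smaller than its predecessors, so that
\begin{equation}\label{far}
\max_{\lambda\in A_{k-1}}|\lambda|<\eps_k^{-1},\qquad \#A_{k-1}\le\eps_k^{-2}/k .
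\end{equation}
The space $E=V(A_{k-1})$ is real and finite-dimensional. By Lemma~\ref{all}, there is an $\eps_k$-admissible set $\Lambda_k$ such that $P=P_{I(\Lambda_k)}$ satisfies
\begin{equation}\label{step}
\|v-Pv\|\le\kappa4^{-k}\|v\|\quad(v\in E),\qquad
\|P(u_j-P_Eu_j)\|\le1/k\quad(j\le k).
\end{equation}
Put $\Lambda=\bigcup_k\Lambda_k$. By \eqref{far}, the blocks lie in successive disjoint shells.

The second inequality in \eqref{step} shows that $\dist(u_j,V(A_k))\le1/k$ for $j\le k$, so the system is complete. Since $1-P$ is the projection onto $V(\Lambda_k)$, the first one shows that
\[
|\langle v_j,v_k\rangle|\le\kappa2^{-j-k}\|v_j\|\,\|v_k\|,\qquad v_j\in V(\Lambda_j),\ v_k\in V(\Lambda_k),\ j<k .
\]
Hence
\[
\sum_{j\ne k}|\langle v_j,v_k\rangle|\le\kappa\Big(\sum_k2^{-k}\|v_k\|\Big)^2\le\kappa\sum_k\|v_k\|^2,
\]
which gives \eqref{almost} and proves (i). Property (ii) holds because $\Lambda_k\subset U_{\eps_k}$. For $\eps_k^{-1}<r\le\eps_{k+1}^{-1}$, admissibility and \eqref{far} give
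\[
n_\Lambda(r)\le\#A_{k-1}+n_{\Lambda_k}(r)\le(1/2+2/k)\,r^2 .
\]
So the upper limit in (iii) is at most $1/2$. Equality follows from Theorem~\ref{lower}. \qed

\section{Proof of Theorem~\ref{lower}}

Suppose that $\limsup n_\Lambda(r)/r^2<1/2$, and list the points of $\Lambda$ in order of increasing modulus. There are $c>2$ and $n_0\ge1$ such that $|\lambda_n|^2\ge cn$ for $n\ge n_0$. Let $p$ be a nonzero polynomial vanishing at the remaining points, and put
\[
f(z)=p(z)\prod_{n\ge n_0}\Big(1-\frac{(z\cdot\overline{\lambda_n})^4}{|\lambda_n|^8}\Big).
\]
This is a nonzero entire function vanishing on $\Lambda$. By the product formula for $\sinh$,
\[
|f(z)|\le|p(z)|\prod_{n\ge1}\Big(1+\frac{|z|^4}{c^2n^2}\Big)\le|p(z)|\,e^{\pi|z|^2/c}.
\]
Since $c>2$, we have $f\in\cF$, and so $\cG_\Lambda$ is incomplete. \qed

\section{Proof of Theorem~\ref{anywhere}}

We treat the two cases together by letting $U$ be an unbounded open subset of $\K^d$, where $\K=\C$ or $\K=\R$. Unitary changes of variables preserve $\cF$ and its kernels, and real orthogonal ones also preserve real functions. We may therefore assume that $U$ contains points $x$ with $|x|\to\infty$ and $x/|x|\to(1,\dots,1)/\sqrt d$.

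We now put $U_\eps=\{x\in U:|x|>1/\eps\}$ and call every finite subset of $U_\eps$ $\eps$-admissible. The families $\cC_\eps$ are defined as before. Lemmas~\ref{circles} and~\ref{irred} do not involve these notions, but Lemma~\ref{branch} needs a substitute.

Fix $M$, $N$, and $\eps$. For one of the above points $x$, put
\[
\delta=\frac{Q_N(x)}{x_1^{dN}x_2}\in\K,
\]
so that $x\in X_{N,\delta}$. As $x\to\infty$, the number $|\delta|$ is comparable to $1/|x|$, and
\[
\frac{x_1\,\partial_1G_{N,\delta}(x)}{Q_N(x)}=\frac{x_1\,\partial_1Q_N(x)}{Q_N(x)}-dN\to N-dN\ne0 .
\]
Thus we can fix $x\in U_\eps$ so that $0<|\delta|\le\delta_N$ and $\partial_1G_{N,\delta}(x)\ne0$. Near $x$, the set $X_{N,\delta}$ is then the graph $z_1=\chi(z')$ of a holomorphic function which takes values in $\K$ on $\K^{d-1}$. The part $\Sigma$ of this graph lying over a small ball about $x'$ in $\K^{d-1}$ is contained in $U_\eps$. By Lemma~\ref{irred}, $V(\Sigma)=V(X_{N,\delta})$. Exhausting a countable dense subset of $\Sigma$ by finite sets, we see that $I(X_{N,\delta})\in\cC_\eps$. Letting $N\to\infty$ and using Lemma~\ref{circles}, we conclude that $W_M$ is attainable.

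Apart from the counting condition, which is now void, the proof of Lemma~\ref{all} used only that $U_\eps$ is open and that the first coordinates of its points are unbounded. It therefore applies unchanged when $\K=\R$. When $\K=\C$, it applies with complex coefficients and shows that every closed subspace is attainable. Since $V(F)=I(F)^\perp$, the attainability of $E^\perp$ gives (a). The induction based on \eqref{far} and \eqref{step} gives (b). \qed

\medskip

Part (a) is false for $d=1$. Suppose that $I(F_n)$ converges to the span of $1$ and $z^2$, and take $e_n,f_n\in I(F_n)$ with $e_n\to1$ and $f_n\to z^2$. Then $f_n$ has a zero $a_n\to0$, and $a_n\notin F_n$ for large $n$ because $e_n(a_n)\to1$. The functions $f_n/(z-a_n)$ belong to $I(F_n)$ and converge weakly to $z$, which is a contradiction.

\section{Proof of Theorem~\ref{defect}}

We return to the notion of admissibility used in Section~\ref{secmain}. We will construct finite sets $A_k=\Lambda_1\cup\dots\cup\Lambda_k$, real functions $h_\lambda^k$ for $\lambda\in A_k$, and linearly independent real functions $f_1^k,\dots,f_k^k$ such that
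\begin{equation}\label{bio}
h_\lambda^k(\mu)=\delta_{\lambda\mu},\qquad\langle h_\lambda^k,f_j^k\rangle=0\qquad(\lambda,\mu\in A_k,\ j\le k).
\end{equation}
To start, let $A_1$ consist of one point $\lambda\in U_1$, and take $h_\lambda^1=1$ and $f_1^1=z_1$.

Suppose that stage $k$ is complete. Choose $\eps_{k+1}$ as in \eqref{far}, and let $E$ be the span of the $h^k_\lambda$. By Lemma~\ref{all}, there are $\eps_{k+1}$-admissible sets $F_n$ with $I(F_n)\to E$. The evaluations at the points of $A_k$ form a basis for the dual of $E$, so Lemma~\ref{add} gives $I(F_n\cup A_k)\to\{0\}$. Also, $P_{I(F_n)}h_\lambda^k\to h_\lambda^k$, and the matrix of values of these projections on $A_k$ tends to the identity. Taking linear combinations, we obtain for large $n$ real functions $\widetilde h_\lambda\in I(F_n)$ with $\widetilde h_\lambda(\mu)=\delta_{\lambda\mu}$ on $A_k$ and $\widetilde h_\lambda\to h_\lambda^k$. Let $\widetilde E$ be their span. The projection of $f_j^k$ onto $\widetilde E^\perp$ tends to $f_j^k$ as $n\to\infty$.

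Fix a large $n$, and put $\Lambda_{k+1}=F_n$ and $h_\lambda^{k+1}=\widetilde h_\lambda$ for $\lambda\in A_k$. Since $\widetilde E$ and $V(A_{k+1})$ are finite-dimensional, we can choose real functions $f_1^{k+1},\dots,f_{k+1}^{k+1}$ in $\widetilde E^\perp$ which are linearly independent modulo $V(A_{k+1})$, the first $k$ of them as close as we like to the projections just mentioned. These functions and the kernels at the points of $A_{k+1}$ are jointly linearly independent. Hence, for $\lambda\in\Lambda_{k+1}$, there are real functions $h_\lambda^{k+1}$ such that \eqref{bio} holds at stage $k+1$.

In this step we can make $\dist(u_j,V(A_{k+1}))\le1/k$ for $j\le k$, and we can make all the changes $h_\lambda^{k+1}-h_\lambda^k$ and $f_j^{k+1}-f_j^k$ as small as we please. Linear independence of finitely many vectors is an open condition. So, if the changes decrease fast enough, the limits $h_\lambda=\lim_kh_\lambda^k$ and $f_j=\lim_kf_j^k$ exist and the $f_j$ are linearly independent. The kernels at the points of $\Lambda=\bigcup_kA_k$ are complete. By \eqref{bio}, their biorthogonal system is $\{h_\lambda\}$, and it is orthogonal to every $f_j$. Properties (ii) and (iii) follow as in Section~\ref{secmain}. \qed

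\section{Proof of Theorem~\ref{sum}}

Now $d=1$. By \cite[Theorem 1]{ALS}, the kernels $k_\lambda$, $\lambda\in\Lambda_+$, are complete in $\cF$. The set $\Lambda_+$ is the zero set of
\[
s(z)=\frac{z^2-1}{z^2}\sin\frac{\pi z^2}{2},
\]
and $|s'|$ is bounded below on $\Lambda_+$. With $z=x+iy$, we have $|s(z)|\le Ce^{\pi|xy|}$. The measure $d\nu=|s|^2e^{-\pi|z|^2}dm$ thus has density at most $Ce^{-\pi(|x|-|y|)^2}$, and so
\begin{equation}\label{carleson}
\nu(D)\le Cr\quad\text{for every disk $D$ of radius $r$.}
\end{equation}
The system biorthogonal to the kernels consists of the functions $s_\lambda(z)=s(z)/(s'(\lambda)(z-\lambda))$. Using \eqref{carleson} for $|z-\lambda|>1$ and the maximum principle for $|z-\lambda|\le1$, we get $\|s_\lambda\|\le Ce^{\pi(|\lambda|+1)^2/2}$. Therefore the series
\[
S_\eta f=\sum_{\lambda\in\Lambda_+}e^{-4\eta|\lambda|^{2+\eta}}\langle f,s_\lambda\rangle k_\lambda
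\]
converges absolutely and defines a bounded operator. We must show that $S_\eta f\to f$. This is clear for $f=k_\lambda$, so it suffices to bound the adjoint operators
\[
S_\eta^*f=\sum_{\lambda\in\Lambda_+}e^{-4\eta|\lambda|^{2+\eta}}f(\lambda)s_\lambda
\]
uniformly for $0<\eta\le\pi/8$. The constants below do not depend on $\eta$.

Define
\[
\omega(z)=\exp\big(-4\eta(i^{-j}z)^{2+\eta}\big)\quad\text{for } |\arg(i^{-j}z)|\le\frac\pi4-\eta,\quad j=0,1,2,3,
\]
and $\omega=0$ elsewhere. On $\Lambda_+$ this function equals our summation factor. Since $(2+\eta)(\pi/4-\eta)\le\pi/2-\eta$, we have
\begin{equation}\label{omega}
|\omega(z)|\le\exp\big(-4\eta|z|^{2+\eta}\sin\eta\big)\le1 .
\end{equation}
Let $\Gamma$ be the union of the positively oriented boundaries of the four sectors. If $\zeta\in\Gamma$ and $|\zeta|=r$, then $|\operatorname{Im}\zeta^2|=r^2\cos2\eta$ and $|\zeta^2-1|\ge c(1+r^2)$. Hence
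\[
|s(\zeta)|\ge c\,\frac{1+r^2}{r^2}\sinh\frac{\pi r^2\cos2\eta}{2}\ge c'\exp\Big(\frac{\pi r^2}2-\pi r^2\sin^2\eta\Big).
\]
Together with \eqref{omega} and the inequality $4\eta\ge\pi\sin\eta$, this gives $|\omega/s|\le Ce^{-\pi r^2/2}$ on $\Gamma$. For $f\in\cF$, the value $|f(\zeta)|^2e^{-\pi|\zeta|^2}$ is at most a constant times the integral of $|f|^2e^{-\pi|z|^2}$ over the unit disk about $\zeta$. It follows that $\varphi=\omega f/s$ satisfies
\begin{equation}\label{phi}
\|\varphi\|_{L^2(\Gamma)}\le C\|f\| .
\end{equation}

We apply the residue theorem to $\varphi(\zeta)/(\zeta-z)$ in each sector, closing the contour along the circle $|\zeta|^2=2n+1$. On these circles $|s|$ is bounded below, so by \eqref{omega} the arcs contribute nothing in the limit. For $z\notin\Gamma\cup\Lambda_+$ we obtain
\[
S_\eta^*f(z)=\omega(z)f(z)-s(z)\,\Phi(z),\qquad
\Phi(z)=\frac1{2\pi i}\int_\Gamma\frac{\varphi(\zeta)}{\zeta-z}\,d\zeta .
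\]
Thus $\|S_\eta^*f\|\le\|f\|+\|\Phi\|_{L^2(\nu)}$. The function $\Phi$ is a sum of eight Cauchy integrals over rays. Each of them belongs to the Hardy space $H^2$ of both half-planes bounded by the line containing its ray, with norm at most $\|\varphi\|_{L^2(\Gamma)}$. By \eqref{carleson} and Carleson's embedding theorem \cite[Theorem II.3.9]{Ga}, the space $H^2$ of any half-plane embeds in $L^2(\nu)$ with a constant independent of the half-plane. In view of \eqref{phi}, we get $\|S_\eta^*f\|\le C\|f\|$. \qed

\end{document}
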